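\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bq}{\mathbf{q}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Dini criterion for NLWs on exterior domains]
{A short proof of the Dini criterion for semilinear wave equations with first-order derivatives on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shao's theorem on small solutions of $\Box u=F(\partial u)$, $F\in C^2$, outside a nontrapping obstacle in $\R^3$. The theorem asserts global existence when $F''$ satisfies a Dini condition at the origin, and gives an explicit lower bound for the lifespan otherwise. The criterion comes from one summation by parts over shells of unit width, and the iteration converges by the plain energy inequality. The linear estimate that we need is derived from Huygens' principle and the classical decay of local energy.
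\end{abstract}

\maketitle

\section{Introduction}

Fix a compact obstacle $\K\subset\R^3$ with smooth boundary, possibly empty, whose complement $M$ is connected and nontrapping. As in \cite{Shao}, we normalize so that $\K\subset\{|x|\le1\}$. We are concerned with the problem
\begin{equation}\label{eq-main}
\left\{\begin{aligned}
&\Box u:=\partial_t^2u-\Delta u=F(\partial u)&&\text{in }(0,T)\times M,\\
&u=0&&\text{on }(0,T)\times\partial M,\\
&u(0)=f,\quad \partial_tu(0)=g&&\text{in }M,
\end{aligned}\right.
\end{equation}
where $\partial=(\partial_t,\nabla)$ and $F$ is a real $C^2$ function on the closed unit ball of $\R^4$ with $F(0)=0$ and $F'(0)=0$. Writing $\Omega$ for the rotation vector fields, we put
\begin{gather*}
\rho(\tau)=\sup_{|\bq|\le\tau}|F''(\bq)|,\qquad
\Hc(s)=\int_s^1\frac{\rho(\tau)}{\tau}\,d\tau,\\
\ep=\sum_{|\alpha|\le2}\|(\nabla,\Omega)^\alpha(\nabla f,g)\|_{L^2(M)}.
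\end{gather*}

Our aim is to give a short and complete proof of the main theorem of Shao \cite[Theorem 1.1]{Shao}, with the same hypotheses and conclusions. Apart from textbook facts, we use only the classical decay of local energy \eqref{eq-decay}. The other results of \cite{Shao}, on other dimensions and on upper bounds for the lifespan, are not treated here.

The problem originates in the Glassey conjecture, according to which $p=2$ is the critical power for $\Box u=|\partial_tu|^p$ in $\R^3$. Global existence for $p>2$ is due to Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz}; for blow-up when $1<p\le2$, see Zhou \cite{Zhou}. For quadratic nonlinearities, John--Klainerman \cite{JK} proved existence up to time $\exp(c/\ep)$, and Keel--Smith--Sogge \cite{KSS} obtained the same bound outside nontrapping obstacles. Wang \cite{Wang} treated all $p\ge2$ outside such obstacles with data in $H^3\times H^2$, building on Hidano--Wang--Yokoyama \cite{HWY}.

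For the finer scale $|\partial_tu|^2\mu(|\partial_tu|)$ in $\R^3$, Chen--Palmieri \cite{CP} identified the Dini condition on $\mu$ as the threshold, with existence proved for radial data. Shao then allowed general data, general $F$ and obstacles, and obtained the following result. Here $H_D^i(M)=H^i(M)\cap H_0^1(M)$ for $i\ge1$, and $H_D^0(M)=L^2(M)$.

\begin{theorem}[Shao]\label{thm-main}
Suppose that $F''(0)=0$, that $f\in L^2(M)$, and that $(f,g)$ is compatible of order $3$.

If $\int_0^1\rho(\tau)\tau^{-1}d\tau<\infty$, there is $\ep_1>0$ such that, for $\ep\le\ep_1$, the problem \eqref{eq-main} has a unique global solution with
\[
\partial_t^iu\in C([0,\infty);H_D^{3-i}(M)),\qquad 0\le i\le2.
\]

If $\int_0^1\rho(\tau)\tau^{-1}d\tau=\infty$, there are $c_1,c_2,c_3>0$ such that, for small $\ep>0$, it has a unique solution with $\partial_t^iu\in C([0,T_\ep];H_D^{3-i}(M))$, $0\le i\le2$, where
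\[
T_\ep=c_3\ep\left[\Hc^{inv}\big(c_1\ep^{-1}+\Hc(c_2\ep)\big)\right]^{-1}
\]
and $\Hc^{inv}$ is the inverse function of $\Hc$.
\end{theorem}

A solution is understood to satisfy $|\partial u|\le1$, so that $F(\partial u)$ is defined. The condition at the boundary is the following.

\begin{definition}[Compatibility of order $3$]
The data are compatible of order $3$ if $f$, $g$ and $\Delta f+F(g,\nabla f)$ belong to $H_0^1(M)$.
\end{definition}

In \cite{Shao} the formal value of $\partial_t^3u(0)$ is also required to lie in $L^2$; we do not need to assume this. Both halves of Theorem \ref{thm-main} follow from one statement, in which $F''(0)$ need not vanish.

\begin{theorem}\label{thm-sum}
There are $b,c>0$, depending only on $\K$, with the following property. Let $(f,g)$ be compatible of order $3$, let $1\le T<\infty$, and suppose that
\begin{equation}\label{eq-cond}
b\ep\le\frac12,\qquad \ep\sum_{1\le k\le T}\frac1k\,\rho\Big(\frac{b\ep}{k}\Big)\le c.
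\end{equation}
Then \eqref{eq-main} has a unique solution with $\partial_t^iu\in C([0,T];H_D^{3-i}(M))$, $0\le i\le2$.
\end{theorem}

The proof in \cite{Shao} rests on Wang's higher order estimate \cite[Proposition 1.4]{Wang}, in which the source lies in the sum of $L^1_tL^2_x$ and the dual of a dyadic local energy space. The source is split at $|x|\sim T$, and differences of iterates are estimated a second time in local energy norms. The iteration is started from an auxiliary wave equation, linear regularity is obtained by a duality argument, and for continuity at top order the reader is referred to earlier papers. Three observations make these steps unnecessary.

\begin{itemize}
\item On the shell $k\le|x|<k+1$, the $L^2$ norm of the source is at most a decreasing weight $w_k$ times the energy in that shell. Integrated in time, the energy in the first $m$ shells is $O(\ep^2\min\{m,T\})$. Summation by parts then bounds the source in $L^1_tL^2_x$ by $\ep^2\sum_{k\le T}w_k$. No dual space or splitting is needed, and Huygens' principle suffices for the linear theory.
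\item Smallness is needed only to keep the iterates bounded. Since $F$ is Lipschitz, the energy inequality alone makes the iteration contract on every finite interval.
\item We iterate on $q=\partial u$ and prescribe only $q(0)$. Then $e^{-t}(g,\nabla f)$ is an admissible starting point. The fixed point is the gradient of a solution of a linear problem, so it is automatically continuous at top order.
\end{itemize}

The closest earlier argument is that of Keel--Smith--Sogge \cite{KSS} for quadratic $F$ and smoother data. From it we take the use of Huygens' principle, the Sobolev inequality on $\R\times\mathbb S^2$, the cutoff scheme near the obstacle (see also \cite{SS}), and the idea of measuring the source in $L^1_tL^2_x$, as Wang also does for power nonlinearities. Proposition \ref{prop-linear} below is a version of \cite[Theorem 4.1]{KSS} and a weak form of \cite[Proposition 1.4]{Wang}; we prove it in full. The summation by parts is a discrete form of Hardy's lemma on decreasing weights. Contracting in a weak metric on a ball of a stronger norm is Kato's device \cite{Kato}, and the exponential weight in time is Bielecki's.

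We close with two examples of \eqref{eq-cond}, in which $\ep$ is small and $c'>0$ is a constant.
\begin{itemize}
\item Example 1: if $F$ is a quadratic form, then $\rho$ is constant and $T=\exp(c'/\ep)$ is allowed, as in \cite{KSS,Wang}.
\item Example 2: if $F(\bq)=|\bq|^2(\log(e/|\bq|))^{-\gamma}$, the solution is global for $\gamma>1$. One may take $T=\exp\exp(c'/\ep)$ for $\gamma=1$, and $T=\exp(c'\ep^{-1/(1-\gamma)})$ for $0<\gamma<1$.
\end{itemize}

\section{Preliminary}

\subsection{Notations}
\begin{itemize}
\item $\Omega=(x_i\partial_j-x_j\partial_i)_{i<j}$, $Y=(\nabla,\Omega)$ and $Z=(\partial,\Omega)$. The vector $Z^{\le m}h$ consists of all products of at most $m$ of these fields applied to $h$, and likewise for $Y$ and $\partial$. Each $Z$ commutes with $\Box$. Reordering a product only produces lower order terms with constant coefficients, and $|\partial Z^{\le2}h|$ is comparable to $|Z^{\le2}\partial h|$.
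\item $B_R=\{|x|<R\}$ and $M_R=M\cap B_R$. We divide $M$ into the shells $A_1=M_2$ and $A_k=\{k\le|x|<k+1\}$, $k\ge2$.
\item $\beta\in C_c^\infty(B_3)$ equals $1$ on $B_2$, and $[\Delta,\beta]h=2\nabla\beta\cdot\nabla h+(\Delta\beta)h$.
\item $T$ is finite and $L^pL^2(D)=L^p((0,T);L^2(D))$. When $D$ is omitted it is $M$, or $\R^3$ for functions defined on $\R^3$. We set
\begin{gather*}
\|q\|_X=\|q\|_{L^\infty L^2}+\sup_{R\ge1}R^{-1/2}\|q\|_{L^2L^2(M_R)},\\
\|G\|_N=\|G\|_{L^1L^2}+\|G\|_{L^\infty L^2},
\end{gather*}
with $B_R$ in place of $M_R$ for functions on $\R^3$. Note that $\|G\|_{L^2L^2}\le\|G\|_N$.
\item Constants in $\lesssim$ depend only on $\K$, and in particular not on $T$ or $F$.
\end{itemize}

\subsection{Estimates}
We first list the facts that are quoted.

Given data in $H_0^1(M)\times L^2(M)$ and $G\in L^1L^2$, the equation $\Box z=G$ has a unique solution $z\in C([0,T];H_0^1)\cap C^1([0,T];L^2)$, called the \emph{energy solution}. It is given by Duhamel's formula and satisfies
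\begin{equation}\label{eq-energy}
\|\partial z(t)\|_{L^2}\le\|\partial z(0)\|_{L^2}+\int_0^t\|G(s)\|_{L^2}\,ds.
\end{equation}

If $m\in\{0,1\}$, $h\in H_0^1(M)$ and $\Delta h\in H^m(M)$, then elliptic regularity \cite[Theorem 9.25]{Brezis} and its localization give
\begin{align}
\|h\|_{H^{m+2}(M)}&\lesssim\|\Delta h\|_{H^m(M)}+\|h\|_{H^1(M)},\label{eq-ell}\\
\|h\|_{H^{m+2}(M_3)}&\lesssim\|\Delta h\|_{H^m(M_4)}+\|h\|_{H^1(M_4)}.\label{eq-ellloc}
\end{align}
If $\K\ne\emptyset$, we also have Poincar\'e's inequality $\|h\|_{L^2(M_4)}\lesssim\|\nabla h\|_{L^2(M_4)}$ for $h\in H_0^1(M)$.

The nontrapping condition enters only through the decay of local energy \cite{MRS,Melrose,Ralston}. There is $\sigma>0$ such that every energy solution of $\Box z=0$ whose data vanish for $|x|>3$ satisfies
\begin{equation}\label{eq-decay}
\|\partial z(t)\|_{L^2(M_4)}\lesssim e^{-\sigma t}\|\partial z(0)\|_{L^2},\qquad t\ge0.
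\end{equation}

\begin{lemma}[Sobolev embedding on shells]\label{lem-sob}
There is $C_S$ such that, for all $k\ge1$,
\[
\|h\|_{L^\infty(A_k)}\le\frac{C_S}{k}\|Y^{\le2}h\|_{L^2(A_k)},\qquad
\|h\|_{L^4(A_k)}^2\le\frac{C_S}{k}\|Y^{\le1}h\|_{L^2(A_k)}^2.
\]
\end{lemma}

\begin{proof}
For $k=1$ these are the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ on $M_2$. For $k\ge2$, apply the same embeddings to $\tilde h(s,\omega)=h((k+s)\omega)$ on the fixed manifold $Q=(0,1)\times\mathbb S^2$. The fields $\Omega$ span the tangent spaces of $\mathbb S^2$, $\partial_s$ acts as $\omega\cdot\nabla$, and $dx=(k+s)^2ds\,d\omega$. Hence $\|\tilde h\|_{H^m(Q)}\lesssim k^{-1}\|Y^{\le m}h\|_{L^2(A_k)}$ for $m\le2$, while $\|h\|_{L^4(A_k)}^2\lesssim k\|\tilde h\|_{L^4(Q)}^2$.
\end{proof}

\begin{lemma}[Free waves]\label{lem-free}
Let $v\in C([0,T];H^1_{loc}(\R^3))\cap C^1([0,T];L^2_{loc}(\R^3))$ satisfy $\Box v=G+P$, where $P$ vanishes for $|x|>3$. Then
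\[
\|\partial v\|_X\lesssim\|\partial v(0)\|_{L^2}+\|G\|_{L^1L^2}+\|P\|_{L^2L^2}.
\]
\end{lemma}

\begin{proof}
Let $|D|=\sqrt{-\Delta}$ on $\R^3$, and let
\[
U(t)h=(U_0(t)h,\dots,U_3(t)h)=\big(\cos(t|D|)h,\ \nabla|D|^{-1}\sin(t|D|)h\big)
\]
be the space-time gradient of the free wave with data $(0,h)$. By Huygens' principle, the convolution kernel of $U(t)$ is supported on the sphere $|x|=|t|$. By Plancherel's theorem,
\begin{equation}\label{eq-UU}
\langle U(t)h,U(t')h'\rangle=\langle U_0(t-t')h,h'\rangle,
\end{equation}
so $U(t)$ is an isometry. The Kirchhoff--Duhamel formula, which needs no decay at infinity since the kernels have compact support, gives
\[
\partial v(t)=\Big(\sum_{j=1}^3U_j(t)\partial_jv(0),\,U_0(t)\nabla v(0)\Big)+U(t)\partial_tv(0)+\int_0^tU(t-s)(G+P)(s)\,ds.
\]
On $B_R$, the function $U(t)h$ depends only on the values of $h$ where $||y|-t|\le R$. Therefore
\[
\int_0^\infty\|U(t)h\|_{L^2(B_R)}^2dt\le\int_0^\infty\!\!\int_{||y|-t|\le R}|h(y)|^2dy\,dt\le2R\|h\|_{L^2}^2 .
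\]
Thus $\|U(\cdot)h\|_X\lesssim\|h\|_{L^2}$. This handles the data and, by Minkowski's inequality, the term $G$.

If $|s-s'|>6$, then $U_0(s'-s)P(s)$ and $P(s')$ have disjoint supports. So \eqref{eq-UU} gives, for every interval $J\subset[0,t]$,
\begin{align*}
\Big\|\int_JU(t-s)P(s)\,ds\Big\|_{L^2}^2
&\le\iint_{s,s'\in J,\ |s-s'|\le6}\|P(s)\|_{L^2}\|P(s')\|_{L^2}\,ds\,ds'\\
&\le12\int_J\|P(s)\|_{L^2}^2\,ds.
\end{align*}
The choice $J=[0,t]$ gives the $L^\infty L^2$ bound. On $B_R$ only the times $s\ge t-R-3$ contribute. Taking $J=[0,t]\cap[t-R-3,t]$ and integrating in $t$, we bound the squared $L^2L^2(B_R)$ norm by $12(R+3)\|P\|_{L^2L^2}^2$.
\end{proof}

\begin{lemma}[Energy near the obstacle]\label{lem-near}
If $\K\neq\emptyset$, every energy solution of $\Box z=G$ satisfies
\[
\|\partial z\|_{L^2L^2(M_4)}\lesssim\|\partial z(0)\|_{L^2}+\|G\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may take $G=0$. By density and \eqref{eq-energy} we may take the data $\phi,\psi$ in $C_c^\infty(M)$. Put $E_0=\|\partial z(0)\|_{L^2}$, and let
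\[
v(t,x)=\frac1{4\pi}\int_{\mathbb S^2}(\phi+t\omega\cdot\nabla\phi+t\psi)(x+t\omega)\,d\omega
\]
be the free wave with the same data. The Cauchy--Schwarz and Hardy inequalities give, for every $x$,
\[
\int_0^\infty|v(t,x)|^2dt\lesssim\int_{\R^3}\Big(\frac{|\phi(y)|^2}{|y-x|^2}+|\nabla\phi(y)|^2+|\psi(y)|^2\Big)dy\lesssim E_0^2.
\]
Together with Lemma \ref{lem-free}, this yields $\|\partial^{\le1}v\|_{L^2L^2(B_4)}\lesssim E_0$.

The difference $\tilde z=z-(1-\beta)v$ is the energy solution with data $(\beta\phi,\beta\psi)$ and source $-[\Delta,\beta]v$, all of which vanish for $|x|>3$. By \eqref{eq-decay} and the Poincar\'e inequality,
\[
\|\partial\tilde z(t)\|_{L^2(M_4)}\lesssim e^{-\sigma t}E_0+\int_0^te^{-\sigma(t-s)}\|\partial^{\le1}v(s)\|_{L^2(B_4)}\,ds.
\]
Young's inequality gives $\|\partial\tilde z\|_{L^2L^2(M_4)}\lesssim E_0$, and the lemma follows.
\end{proof}

\begin{proposition}[Second order estimate]\label{prop-linear}
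Suppose that $\ep<\infty$, that $Z^{\le2}G\in L^\infty L^2$, and that $f$, $g$ and $\Delta f+G(0)$ belong to $H_0^1(M)$. Let $u$ be the energy solution of $\Box u=G$ with data $(f,g)$. Then
\begin{equation}\label{eq-reg}
\partial_t^iu\in C([0,T];H_D^{3-i}(M)),\qquad0\le i\le3,
\end{equation}
and, with $C_0$ depending only on $\K$,
\begin{equation}\label{eq-linear}
\|Z^{\le2}\partial u\|_X\le C_0\big(\ep+\|Z^{\le2}G\|_N\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\partial_tZ^{\le1}G\in L^\infty L^2$, the function $Z^{\le1}G$ is continuous in $t$ with values in $L^2$; in particular $G(0)$ makes sense. The regularity \eqref{eq-reg} is checked in Section \ref{sec-reg}. It shows that $\partial_t^ju$ is an energy solution with source $\partial_t^jG$ for $j\le2$.

Put $E=\ep+\|Z^{\le2}G\|_N$. Replacing $\partial_t^2u$ by $\Delta u+G$, we have $|Z^{\le2}\partial u|\lesssim|Y^{\le2}\partial u|+|Z^{\le1}G|$. Hence
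\begin{equation}\label{eq-initial}
\|Z^{\le2}\partial u(0)\|_{L^2}\lesssim E.
\end{equation}
If $\K=\emptyset$, then \eqref{eq-linear} is Lemma \ref{lem-free} applied to $Z^{\le2}u$. So let $\K\ne\emptyset$.

\emph{Near the obstacle.} Apply \eqref{eq-ellloc} to $u$ with $m=1$ and to $\partial_tu$ with $m=0$. With the equation and Poincar\'e's inequality, this gives
\[
\|\partial^{\le3}u(t)\|_{L^2(M_3)}\lesssim\sum_{j\le2}\|\partial\partial_t^ju(t)\|_{L^2(M_4)}+\|\partial^{\le1}G(t)\|_{L^2}.
\]
Now use \eqref{eq-energy} and Lemma \ref{lem-near} for $z=\partial_t^ju$, together with \eqref{eq-initial}. We obtain
\begin{equation}\label{eq-near}
\|\partial^{\le3}u\|_{L^\infty L^2(M_3)}+\|\partial^{\le3}u\|_{L^2L^2(M_3)}\lesssim E.
\end{equation}

\emph{Away from the obstacle.} Extend $v=(1-\beta)u$ by zero to $\R^3$. For $|\alpha|\le2$,
\[
\Box Z^\alpha v=Z^\alpha\big((1-\beta)G\big)+Z^\alpha[\Delta,\beta]u.
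\]
The first term is $O(E)$ in $L^1L^2$. The second vanishes for $|x|>3$ and is $O(E)$ in $L^2L^2$ by \eqref{eq-near}. Moreover $\|\partial Z^\alpha v(0)\|_{L^2}\lesssim E$ by \eqref{eq-initial} and Poincar\'e's inequality. By \eqref{eq-reg}, Lemma \ref{lem-free} applies to $Z^\alpha v$, and it gives $\|\partial Z^\alpha v\|_X\lesssim E$. Since $u=v$ for $|x|\ge3$, this and \eqref{eq-near} prove \eqref{eq-linear}.
\end{proof}

\subsection{Solution spaces}
Let $q_0=(g,\nabla f)$ and
\[
S_T(\delta)=\big\{q\in C([0,T];L^2(M;\R^4)):\ q(0)=q_0,\ \|Z^{\le2}q\|_X\le\delta\big\}.
\]
Choose $L>0$ such that $F$ is Lipschitz with constant $L/2$ on the closed unit ball, and put
\[
d(q,q')=\sup_{0\le t\le T}e^{-Lt}\|q(t)-q'(t)\|_{L^2}.
\]
The space $(S_T(\delta),d)$ is complete. Indeed, a Cauchy sequence converges in $C([0,T];L^2)$, its $Z$-derivatives converge as distributions, and $\|\cdot\|_X$ is lower semicontinuous under such convergence.

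Clearly $\|Z^{\le2}(e^{-t}q_0)\|_X\lesssim\ep$. After enlarging $C_0$, we therefore have $e^{-t}q_0\in S_T(2C_0\ep)$, so this space is not empty.

\section{Proofs of Theorem \ref{thm-main} and Theorem \ref{thm-sum}}

The next proposition is the only nonlinear estimate.

\begin{proposition}\label{prop-nonlinear}
Let $T\ge1$, $C_S\delta\le1/2$ and $w_k=k^{-1}\rho(C_S\delta/k)$. Every $q\in S_T(\delta)$ satisfies $|q|\le1/2$ and
\[
\|Z^{\le2}[F(q)]\|_N\le C_1\delta^2\sum_{1\le k\le T}w_k,
\]
where $C_1$ depends only on $\K$.
\end{proposition}

\begin{proof}
Put $a_k(t)=\|Z^{\le2}q(t)\|_{L^2(A_k)}$, so that $\sum_ka_k(t)^2\le\delta^2$ for almost every $t$. By Lemma \ref{lem-sob},
\[
\|q(t)\|_{L^\infty(A_k)}\le\frac{C_Sa_k(t)}{k}\le\frac{C_S\delta}{k},\qquad
\|Z^{\le1}q(t)\|_{L^4(A_k)}^2\lesssim\frac{a_k(t)^2}{k}.
\]
Taylor's formula gives $|F^{(j)}(q)|\lesssim\rho(|q|)|q|^{2-j}$ for $j=0,1,2$. So, by the chain rule,
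\[
|Z^{\le2}[F(q)]|\lesssim\rho(|q|)\big(|q|\,|Z^{\le2}q|+|Z^{\le1}q|^2\big).
\]
The $L^2(A_k)$ norm of the right side is $O(w_ka_k(t)^2)$, and hence
\begin{equation}\label{eq-shells}
\|Z^{\le2}[F(q)](t)\|_{L^2}\lesssim\sum_{k\ge1}w_k\,a_k(t)^2 .
\end{equation}
The sequence $w_k$ is nonincreasing and tends to $0$. In particular \eqref{eq-shells} is at most a constant times $w_1\delta^2$, which is the $L^\infty L^2$ bound.

For the $L^1L^2$ bound, let $n=\lfloor T\rfloor$. The two parts of the $X$ norm give
\[
\sum_{k\le m}\int_0^Ta_k^2\,dt=\|Z^{\le2}q\|_{L^2L^2(M_{m+1})}^2\le\delta^2\min\{m+1,T\}\le2\delta^2\min\{m,n\}.
\]
Writing $w_k=\sum_{m\ge k}(w_m-w_{m+1})$, a sum of nonnegative terms, we conclude that
\begin{align*}
\sum_{k\ge1}w_k\int_0^Ta_k^2\,dt
&=\sum_{m\ge1}(w_m-w_{m+1})\sum_{k\le m}\int_0^Ta_k^2\,dt\\
&\le2\delta^2\sum_{m\ge1}(w_m-w_{m+1})\min\{m,n\}=2\delta^2\sum_{k\le n}w_k.\qedhere
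\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sum}]
Take $\delta=2C_0\ep$, $b=2C_0C_S$ and $c=(4C_0^2C_1)^{-1}$. For $q\in S_T(\delta)$, let $u_q$ be the energy solution of $\Box u_q=F(q)$ with data $(f,g)$, and set $\Phi(q)=\partial u_q$.

By Proposition \ref{prop-nonlinear} and \eqref{eq-cond}, $\|Z^{\le2}[F(q)]\|_N\le\ep$. Since $q(0)=q_0$, the source $F(q)$ equals $F(g,\nabla f)$ at $t=0$, so the compatibility of the data is exactly the boundary hypothesis of Proposition \ref{prop-linear}. That proposition shows that $\Phi$ maps $S_T(\delta)$ into itself. By the energy inequality \eqref{eq-energy},
\begin{equation}\label{eq-contract}
\|\Phi(q)(t)-\Phi(q')(t)\|_{L^2}\le\frac L2\int_0^t\|q(s)-q'(s)\|_{L^2}\,ds\le\frac12e^{Lt}d(q,q').
\end{equation}
Thus $\Phi$ is a contraction and has a fixed point $q=\partial u_q$. The function $u_q$ solves \eqref{eq-main}, and it has the required regularity by \eqref{eq-reg}.

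If $u$ and $u'$ are any two solutions in the stated class, the computation \eqref{eq-contract} gives $d(\partial u,\partial u')\le\frac12d(\partial u,\partial u')$. Hence $u=u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\ep>0$, the case $\ep=0$ being trivial, and let $\ep$ be so small that $b\ep\le1/2$ and $\ep\rho(1)\le c/2$. Since $s\mapsto\rho(b\ep/s)/s$ is nonincreasing,
\[
\sum_{1\le k\le T}\frac1k\,\rho\Big(\frac{b\ep}k\Big)\le\rho(b\ep)+\int_1^T\rho\Big(\frac{b\ep}s\Big)\frac{ds}s=\rho(b\ep)+\Hc\Big(\frac{b\ep}T\Big)-\Hc(b\ep).
\]
So Theorem \ref{thm-sum} applies to every $T\ge1$ for which
\begin{equation}\label{eq-T}
\Hc(b\ep/T)-\Hc(b\ep)\le\frac{c}{2\ep}.
\end{equation}

If $\int_0^1\rho(\tau)\tau^{-1}d\tau<\infty$, then $\Hc$ is bounded, and for small $\ep$ the condition \eqref{eq-T} holds for all $T\ge1$. By uniqueness, the solutions on the intervals $[0,T]$ fit together into a global one.

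If the integral diverges, then $\rho>0$ on $(0,1]$, because $\rho$ is nondecreasing. Hence $\Hc$ is a decreasing bijection from $(0,1]$ onto $[0,\infty)$. Equality holds in \eqref{eq-T} at
\[
T_\ep=b\ep\Big[\Hc^{inv}\Big(\frac c{2\ep}+\Hc(b\ep)\Big)\Big]^{-1}>1,
\]
which is the assertion with $c_1=c/2$ and $c_2=c_3=b$.
\end{proof}

\section{Appendix: Regularity in Proposition \ref{prop-linear}}\label{sec-reg}

We have $f\in H^3$, $g\in H^2$, $G\in C([0,T];H^1)\cap C^1([0,T];L^2)$ and $\partial_t^2G\in L^1L^2$. Let $z$ be the energy solution of $\Box z=\partial_t^2G$ with data
\[
\big(\Delta f+G(0),\ \Delta g+\partial_tG(0)\big)\in H_0^1\times L^2,
\]
and define
\[
\tilde u(t)=f+tg+\int_0^t(t-s)z(s)\,ds\in C^2([0,T];H_0^1)\cap C^3([0,T];L^2).
\]
The function $\Box\tilde u-G=z-\Delta\tilde u-G$ belongs to $C^1([0,T];H^{-1})$. By the choice of the data of $z$, it vanishes at $t=0$ together with its first time derivative. Its second time derivative is $\Box z-\partial_t^2G=0$. So it vanishes identically, and $\tilde u=u$ by uniqueness. This gives \eqref{eq-reg} for $i=2,3$. Finally,
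\[
\Delta u=\partial_t^2u-G\in C([0,T];H^1),\qquad\Delta\partial_tu=\partial_t^3u-\partial_tG\in C([0,T];L^2),
\]
and \eqref{eq-ell} gives \eqref{eq-reg} for $i=0,1$.\qed

\end{document}
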